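\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fim}{\operatorname{FIM}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ISq}{\operatorname{ISq}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Identities for presentations of inverse monoids]{Identities and finite derivation type for presentations of inverse monoids}
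\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilbert and McDougall obtained a free presentation of the relation module of an inverse monoid presentation. Its kernel consists of certain subgroups of the fundamental groups of a Squier complex built on a quotient of the free inverse monoid. We construct a Squier complex on the free inverse monoid itself whose full fundamental groups form this kernel, and we extend their exact sequence to all dimensions. It follows that finite derivation type, defined using our complex, is independent of the finite presentation and is equivalent to the condition $\FP_3$ for Lausch modules. More generally, an inverse monoid has the homotopical finiteness property $\F_n$, for $2\leq n\leq\infty$, if and only if it is finitely presented and of type $\FP_n$. The key ingredient is that a connected simplicial inverse semigroup is weakly equivalent to its maximum group image. We also compute the kernel for every one-relation presentation, so extending Lyndon's identity theorem to inverse monoids.
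\end{abstract}

\maketitle

\section*{Introduction}

A finite monoid presentation has \textit{finite derivation type} if finitely many closed paths account for the fundamental groups of its Squier complex \cite{SOK}. Cremanns and Otto \cite{CO} proved that for groups this is equivalent to the homological condition $\FP_3$ (see also \cite{Pr}). In higher dimensions, Wall's methods \cite{Wa} show that a finitely presented group of type $\FP_n$ is of type $\F_n$. The theory for monoids is poorly suited to inverse monoids. Free inverse monoids of positive rank are not finitely presented as monoids \cite{Sch}, and are not even of type $\FP_2$ over their monoid rings \cite{GS1,NB}. We work instead with the modules of Lausch \cite{Lau}, and for an inverse monoid $\FP_n$ will refer to these.

Gilbert and McDougall \cite{GM} set out to develop the formalism of Squier and of Cremanns and Otto for a presentation $\cP=[X:R]$ of an inverse monoid $M$. They pass from the free inverse monoid $\fim(X)$ to a quotient $\cT$ in which all the equations between idempotents that hold in $M$ have already been imposed, and build a complex $\Sq(\cP)$ with vertex set $\cT$. For each idempotent $e$ they single out a subgroup $\pi_e^{\bowtie}$ of $\pi_1(\Sq(\cP),e)$. Their main result \cite[Theorem 4.10]{GM} is an exact sequence of $M$--modules
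\begin{equation}\label{GMseq}
0\to\bigsqcup_{e}\pi_e^{\bowtie}\to C(R)\xrightarrow{\partial}\cK\to0,
\end{equation}
in which $C(R)$ is free on the relations and $\cK$ is the relation module, first introduced in \cite{Gi}. This does not yield a Cremanns--Otto theorem. The subgroup $\pi_e^{\bowtie}$ can be proper, and whether $\Sq(\cP)$ has a finite homotopy base depends on the finite presentation chosen (Example \ref{not_invariant}).

In this paper we strengthen \eqref{GMseq} in three ways. First, we construct the \textit{inverse Squier complex} $\ISq(\cP)$, which has vertex set $\fim(X)$ and is written down directly from $\cP$. Its fundamental groupoid is the free groupoid on $\cP$ in the category of inverse monoids, just as Squier's is in the category of monoids. We show in Theorem \ref{pi1} that the kernel of $\partial$ gives the \textit{whole} fundamental group at \textit{every} vertex. We deduce in Theorem \ref{CO_inv} that, for every finite presentation,
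\[
\ISq(\cP)\text{ has a finite homotopy base}\iff M\text{ is of type }\FP_3 .
\]
Squier's original condition cannot be used here. For inverse monoids that are finitely presented as monoids, we show that it is strictly stronger than $\FP_3$.

Second, we extend \eqref{GMseq} to all dimensions. Attaching sets $R_1=R,R_2,\dots$ of cells to $\fim(X)$, so as to kill one homotopy group at a time, produces simplicial inverse monoids $S^{(1)},S^{(2)},\dots$. Theorem \ref{main} gives exact sequences
\[
0\to\pi_k(S^{(k)})\to C(R_k)\to\pi_{k-1}(S^{(k-1)})\to0\qquad(k\geq2),
\]
which continue \eqref{GMseq}, and every continuation of $\partial$ to a free resolution arises in this way. Wall's theorem for inverse monoids follows (Theorem \ref{wall}).

Third, we compute the terms of \eqref{GMseq} for an arbitrary one-relation presentation (Theorem \ref{identity}). This extends Lyndon's identity theorem \cite{Ly}, whose analogue for one-relation monoids is due to Gray and Steinberg \cite{GS2}. It shows that every finitely generated one-relation inverse monoid is of type $\F_\infty$.

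The construction of resolutions by attaching cells is standard, and goes back to Kan, Wall and Quillen \cite{Kan,Wa,Q1}. What it requires here is a Hurewicz theorem for simplicial inverse monoids, which we prove in section \ref{simp}. Resolutions are treated in section \ref{cells} and the inverse Squier complex in section \ref{squier}. One-relation presentations are treated in section \ref{onerel}, using a result of Helfer and Wise \cite{HW}.

\section{Background and notation}

We refer to \cite{Lw} for inverse semigroups. Throughout, $M$ is an inverse monoid with semilattice of idempotents $E=E(M)$, and $L_e=\{s\in M:s^{-1}s=e\}$ is the $\cL$--class of $e\in E$. The maximum group image of an inverse semigroup $U$ is written $\widehat U$. Two elements $u,v$ have the same image in $\widehat U$ if and only if $ua=va$ for some idempotent $a$. We write maps on the left and compose paths from left to right.

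\subsection{Modules for inverse monoids}
An \textit{$M$--module} $A$ (see \cite{Lau,Lo}) amounts to a family of abelian groups $A_e$, for $e\in E$, together with homomorphisms $A_e\to A_{m^{-1}em}$, written $a\mapsto a\lhd m$, for $m\in M$. These must satisfy
\[
(a\lhd m)\lhd m'=a\lhd mm',\qquad a\lhd e=a\qquad(a\in A_e).
\]
Modules form an abelian category in which exactness is tested at each $e$ separately. For any $m\in M$ we abbreviate $A_{m^{-1}m}$ to $A_m$.

Let $Z$ be a set with a map $z\mapsto\bar z$ to $M$. In the \textit{free} module $C(Z)$, the group $C(Z)_e$ is free abelian on the pairs $(z,s)$ with $s,\bar zs\in L_e$, and $(z,s)\lhd m=(z,sm)$. For $s\in L_e$, the condition $\bar zs\in L_e$ says that $s\in\bar z^{-1}\bar zM$. We put $\gen z=(z,\bar z^{-1}\bar z)$. A morphism $C(Z)\to A$ is given by an arbitrary choice of images for the $\gen z$ in the groups $A_{\bar z}$, so free modules are projective. We write $C_0$ for the free module on one generator lying over $1$, so that $(C_0)_e=\Z L_e$.

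Let $\uZ$ be the constant module with value $\Z$. Then $M$ is of \textit{type $\FP_n$}, for $n\leq\infty$, if $\uZ$ has a free resolution that is finitely generated in each degree up to $n$. Suppose that $M$ is of type $\FP_{k+1}$ and that $P_k\to\dots\to P_0\to\uZ\to0$ is exact, with each $P_i$ finitely generated and free. Then the kernel of $P_k\to P_{k-1}$ is finitely generated, by Schanuel's lemma.

\subsection{Sch\"utzenberger graphs and relation modules}
Let $F=\fim(X)$ and let $w\mapsto\bar w$ be a homomorphism from $F$ onto $M$. We write $F[m]$ for the preimage of $m$. The \textit{Sch\"utzenberger graph} $\Gamma_e$ has vertex set $L_e$. Whenever $x\in X$ and $s,\bar xs\in L_e$, it has an edge $(x,s)$ with label $x$, which we direct from $\bar xs$ to $s$. This graph is connected, and a path in it is determined by its label and either one of its end-points.

If $w\in F$ and $s,\bar ws\in L_e$, then any word representing $w$ labels a path from $\bar ws$ to $s$. The homotopy class $[w,s]$ of this path depends only on $s$ and the free reduction of the word, and $[uv,s]=[u,\bar vs]\,[v,s]$.

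The cellular chain groups of the graphs $\Gamma_e$ form the modules $\Omega(F)=C(X)$ and $C_0$. We therefore have an exact sequence
\begin{equation}\label{chains}
0\to\cK(F)\to\Omega(F)\to C_0\to\uZ\to0,\qquad\cK(F)_e=H_1(\Gamma_e).
\end{equation}
Let $dw\in\Omega(F)_{\bar w}$ be the $1$--chain of $[w,\bar w^{-1}\bar w]$. The $1$--chain of $[w,s]$ is then $dw\lhd s$. Decomposing paths gives
\begin{align}
d(uv)&=du\lhd\bar v+dv\lhd(\bar u\bar v)^{-1}\bar u\bar v,\qquad d(u^{-1})=-du\lhd\bar u^{-1},\label{leibniz}\\
d(t^{-1}w)&=dw-dt\quad\text{if }\bar t=\bar w,\label{difference}\\
d(t^{-1}wt)&=dw\lhd\bar t\quad\text{if }\bar w\in E.\label{conj}
\end{align}
A homomorphism $\phi:F\to F'$ of free inverse monoids over $M$ induces a morphism $\Omega(F)\to\Omega(F')$ with $dx\mapsto d\phi(x)$ for $x\in X$. By \eqref{leibniz} it takes $dw$ to $d\phi(w)$ for all $w$. Since $dw$ has boundary $\bar w^{-1}\bar w-\bar w$, the sequence \eqref{chains} is functorial in $F$.

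The next lemma is a form of \cite[Lemma 3.4]{GM}.

\begin{lemma}\label{fibre}
For $e\in E$, the map $w\mapsto[w,e]$ induces an isomorphism $\widehat{F[e]}\to\pi_1(\Gamma_e,e)$. Hence $d$ identifies the abelianisation of $\widehat{F[e]}$ with $\cK(F)_e$.
\end{lemma}

\begin{proof}
The map is a homomorphism on $F[e]$. Choose an idempotent $\epsilon\in F[e]$. If $u$ labels a closed path at $e$, then $u\epsilon\in F[e]$ and $[u\epsilon,e]=[u,e]$, so the map is surjective. If $[w,e]=1$, then the free reduction of $w$ is empty. So $w$ is an idempotent, and is trivial in $\widehat{F[e]}$.
\end{proof}

The monoid $\cT$ of \cite{GM} is obtained from $F$ by identifying two elements of $F[m]$ whenever they have a common lower bound in $F[m]$. The map $\cT\to M$ is idempotent separating, and the preimage of $e$ in $\cT$ is $\widehat{F[e]}$. By Lemma \ref{fibre} and \eqref{conj}, $\cK=\cK(F)$ is therefore the relation module of \cite{GM}.

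Now let $\cP=[X:R]$ be a presentation of $M$. For a relation $\rho=(l,r)\in R$ we regard $l,r$ as elements of $F$ and put $\bar\rho=\bar l=\bar r$. The map in \eqref{GMseq} is
\begin{equation}\label{boundary}
\partial:C(R)\to\cK,\qquad\partial\gen\rho=d(l^{-1}r)=dr-dl .
\end{equation}
Its kernel $\cI$ is the \textit{module of identities}. The group $\cI_e$ is the second homology group of a Sch\"utzenberger complex in the sense of Steinberg \cite{St}.

\subsection{Simplicial sets}
Homotopical terms applied to simplicial sets refer to their geometric realisations, and a vertex is identified with its degeneracies. We use the following standard facts, for which see \cite{GJ} and \cite[section 1]{Q2}.
\begin{enumerate}
\item[(S1)] A map of bisimplicial sets that is a weak equivalence in every row, or in every column, induces a weak equivalence of diagonals. A filtered category has contractible nerve.
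\item[(S2)] Every map from the $n$--sphere to the realisation of a simplicial set is homotopic to a simplicial map defined on an iterated barycentric subdivision of $\partial\Delta^{n+1}$.
\item[(S3)] For a simplicial abelian group $A$, the group $\pi_n(A)$ is the homology group $H_n(A)$ of $A$ with respect to the alternating sum of the face maps. The class of a simplicial map from an oriented triangulated $n$--sphere is the image of its fundamental cycle.
\item[(S4)] The fundamental groupoid functor preserves finite products and is left adjoint to the nerve functor on groupoids.
\end{enumerate}
We also need Kan's form of the Hurewicz theorem \cite{Kan}.
\begin{enumerate}
\item[(S5)] Let $G$ be a simplicial group in which each $G_k$ is free, with bases preserved by the degeneracies. If $n\geq1$ and $\pi_i(G)$ is trivial for $0\leq i<n$, then $H_i(G^{ab})=0$ for $i<n$ and $\pi_n(G)\to H_n(G^{ab})$ is an isomorphism.
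\end{enumerate}

\section{Simplicial inverse semigroups}\label{simp}

We begin with a fact that is well known for topological semilattices (see \cite{Ta}).

\begin{lemma}\label{semilattice}
A connected simplicial semilattice is contractible.
\end{lemma}

\begin{proof}
Take a vertex $\epsilon$ as base point, and let $n\geq1$. Multiplication induces a homomorphism $\mu:\pi_n\times\pi_n\to\pi_n$ with $\mu(a,a)=a$ and $\mu(a,1)=\mu(1,a)=\lambda(a)$, where $\lambda$ is induced by multiplication by $\epsilon$. Thus $a=\lambda(a)^2$. Since $\lambda\lambda=\lambda$, applying $\lambda$ gives $\lambda(a)=\lambda(a)^2$. So $\lambda(a)=1$ and $a=1$.
\end{proof}

Let $U$ be a connected simplicial inverse semigroup. Its idempotents form a simplicial semilattice $E(U)$. This is the image of $U$ under $u\mapsto u^{-1}u$, so it is connected and hence contractible. Therefore, for any idempotent vertex $\epsilon$, the map $u\mapsto u^{-1}u$ is homotopic to the constant map at $\epsilon$. Since $u=u(u^{-1}u)$, this and the dual argument show that
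\begin{equation}\label{unit}
u\mapsto u\epsilon\ \text{ and }\ u\mapsto\epsilon u\ \text{ are homotopic to the identity of }U.
\end{equation}
Taking maximum group images in each dimension gives a simplicial group $\widehat U$.

\begin{thm}\label{group_image}
If $U$ is a connected simplicial inverse semigroup, then $U\to\widehat U$ is a weak equivalence.
\end{thm}

\begin{proof}
Fix an idempotent vertex $\epsilon$. By \eqref{unit} the inclusion $U\epsilon\to U$ is a homotopy equivalence, so it suffices to show that $U\epsilon\to\widehat U$ is a weak equivalence.

Adjoin a new identity to $E(U)$ to form $N'=E(U)\sqcup\{1\}$, and let $N$ be a simplicial submonoid of $N'$. For each $n$ consider the category with object set $U_n$ and an arrow $(u,a):u\to ua$ for each $a\in N_n$. The nerves of these categories form a bisimplicial set $B(N)$, with
\[
B(N)_{n,k}=U_n\times(N_n)^k .
\]
Since $N_n$ is a semilattice, objects $u,v$ lie in the same component if and only if $ua=va$ for some $a\in N_n$. Moreover, parallel arrows $(u,a),(u,b):u\to v$ become equal when followed by $(v,ab)$. So each component is filtered. Writing $U/N$ for the simplicial set of components, we see from (S1) that $\operatorname{diag}B(N)\to U/N$ is a weak equivalence.

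We apply this to $N'$ and to $N''=\{1,\epsilon\}$, for which $U/N'=\widehat U$ and $U/N''\cong U\epsilon$. The inclusion $N''\to N'$ is a weak equivalence, because $E(U)$ is contractible. Hence $U\times(N'')^k\to U\times(N')^k$ is a weak equivalence for each $k$, and by (S1) so is $\operatorname{diag}B(N'')\to\operatorname{diag}B(N')$. It follows that $U/N''\to U/N'$ is a weak equivalence, as required.
\end{proof}

\subsection{Homotopy modules}
A simplicial inverse monoid $S$ is \textit{over $M$} if it is equipped with a homomorphism $u\mapsto\bar u$ onto the constant simplicial monoid $M$. We write $S[m]$ for the preimage of $m$. We write $\pi_0(S)=M$ to mean that every $S[m]$ is connected.

\begin{prop}\label{modules}
Suppose that $\pi_0(S)=M$, and let $n\geq1$.
\begin{enumerate}[(a)]
\item For a vertex $t$ of $S[m]$, the map $S[m]\to S[m^{-1}m]$ given by $u\mapsto t^{-1}u$ is a homotopy equivalence. Its homotopy class does not depend on $t$.
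\item Each group $\pi_n(S[m])$ is abelian, and coincides with the set of free homotopy classes of maps from the $n$--sphere to $S[m]$.
\item The groups $\pi_n(S[e])$, for $e\in E$, form an $M$--module $\pi_n(S)$, in which the action of $\bar t$ is induced by $u\mapsto t^{-1}ut$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We claim that $v\mapsto tv$ is a homotopy inverse. The map $v\mapsto t^{-1}tv$ is homotopic to the identity by \eqref{unit}. Since $E(S[mm^{-1}])$ is contractible, $u\mapsto tt^{-1}u$ is homotopic to $u\mapsto uu^{-1}u=u$. A path between two choices of $t$ gives a homotopy between the corresponding maps.

(b) By (a) and Theorem \ref{group_image}, $S[m]$ is weakly equivalent to a connected simplicial group. So its fundamental group acts trivially on all its homotopy groups.

(c) As in (a), the homotopy class of conjugation by $t$ depends only on $\bar t$. The first module axiom is clear, and the second follows from \eqref{unit}.
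\end{proof}

We use part (a) to identify $\pi_n(S[m])$ with $\pi_n(S)_m$.

We call $S$ \textit{free} if $S_k=\fim(X_k)$ for sets $X_k$ such that the degeneracies carry $X_k$ into $X_{k+1}$. If $S$ is free and over $M$, then applying \eqref{chains} in each dimension gives simplicial $M$--modules $\cK(S)\subseteq\Omega(S)$. If also $\pi_0(S)=M$, then the simplicial maps $d:S[e]\to\cK(S)_e$ induce a map
\[
h:\pi_n(S)\to H_n\cK(S),
\]
which is a morphism of $M$--modules by \eqref{conj}. We can now prove the Hurewicz theorem that we need.

\begin{prop}\label{hurewicz}
Let $S$ be free, with $\pi_0(S)=M$. Let $n\geq1$ and suppose that $\pi_i(S)=0$ for $1\leq i<n$. Then $H_i\cK(S)=0$ for $0\leq i<n$, and $h:\pi_n(S)\to H_n\cK(S)$ is an isomorphism.
\end{prop}

\begin{proof}
Fix $e\in E$ and put $G=\widehat{S[e]}$. By Theorem \ref{group_image}, $S[e]\to G$ is a weak equivalence. By Lemma \ref{fibre}, $G_k$ is the fundamental group of the Sch\"utzenberger graph at $e$ for the generating set $X_k$, and $G^{ab}=\cK(S)_e$. All these graphs have vertex set $L_e$, and each degeneracy embeds one graph in the next. A maximal tree in the graph for $X_0$ is therefore a maximal tree in each of them. The remaining edges give bases for the groups $G_k$ that are preserved by the degeneracies. Now apply (S5).
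\end{proof}

\section{Cellular resolutions of an inverse monoid presentation}\label{cells}

Let $S$ be a free simplicial inverse monoid over $M$, and let $n\geq1$. An \textit{$n$--cell} $z$ for $S$ consists of:
\begin{itemize}
\item an element $\bar z\in M$,
\item a finite ordered triangulation $D_z$ of an oriented $n$--ball, regarded as a simplicial set,
\item a simplicial map $a_z:\partial D_z\to S[\bar z]$.
\end{itemize}
We allow arbitrary triangulations because $S$ need not be a Kan complex.

To \textit{attach} a set $Z$ of $n$--cells to $S$ is to form the pushout $S'$ of the diagram of simplicial inverse monoids
\[
\fim\Big(\bigsqcup_{z\in Z}D_z\Big)\longleftarrow\fim\Big(\bigsqcup_{z\in Z}\partial D_z\Big)\longrightarrow S .
\]
Then $S'$ is free: a basis for $S'_k$ consists of $X_k$ and the $k$--simplices of the $D_z$ that are not in $\partial D_z$. It lies over $M$, with $D_z$ mapped to $\bar z$.

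If $n\geq2$ and $\pi_0(S)=M$, then also $\pi_0(S')=M$, because each new generator in dimension $0$ is joined by a path to a vertex of $S$. In this case $a_z$ determines a class $[z]\in\pi_{n-1}(S)_{\bar z}$.

\begin{lemma}\label{attach}
We have $H_i\cK(S)\cong H_i\cK(S')$ for $i\ne n-1,n$, and there is an exact sequence
\[
0\to H_n\cK(S)\to H_n\cK(S')\to C(Z)\xrightarrow{\partial}H_{n-1}\cK(S)\to H_{n-1}\cK(S')\to0 .
\]
If $t$ is a vertex of $S[\bar z]$, then $\partial\gen z$ is the image of the fundamental cycle of $\partial D_z$ under $\sigma\mapsto d(t^{-1}a_z(\sigma))$. In particular, if $n\geq2$ and $\pi_0(S)=M$, then $\partial\gen z=h[z]$.
\end{lemma}

\begin{proof}
In each dimension $\Omega(S)$ is a direct summand of $\Omega(S')$, and by \eqref{chains} the two have the same image in $C_0$. Hence, as simplicial modules,
\[
\cK(S')/\cK(S)\cong\Omega(S')/\Omega(S)\cong\bigoplus_{z\in Z}C(\{z\})\otimes_\Z\big(\Z D_z/\Z\partial D_z\big),
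\]
where $d\sigma$ corresponds to $\gen z\otimes\sigma$ for a simplex $\sigma$ of $D_z$. The homology of this quotient is $C(Z)$ in dimension $n$, and is zero otherwise. The long exact homology sequence gives the first two assertions.

By \eqref{difference}, the simplicial map $D_z\to\cK(S')_{\bar z}$ given by $\sigma\mapsto d(t^{-1}\sigma)=d\sigma-dt$ lifts the map $\sigma\mapsto\gen z\otimes\sigma$. This gives the description of $\partial\gen z$. The last assertion follows from (S3).
\end{proof}

Given a presentation $\cP=[X:R]$ of $M$, let $S^{(0)}$ be the constant simplicial inverse monoid $F=\fim(X)$. Form $S^{(1)}$ by attaching, for each $(l,r)\in R$, a copy of $\Delta^1$ running from $l$ to $r$. Thus $S^{(1)}_0=F$ and $S^{(1)}_1=\fim(X\sqcup R)$. Lying in the same component of $S^{(1)}$ is a congruence on $F$ that contains $R$, and so $\pi_0(S^{(1)})=M$. We put $R_1=R$.

\begin{defn}
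A \textit{cellular resolution} of $\cP$ of \textit{length} $n$, where $1\leq n\leq\infty$, is a chain $S^{(0)}\subseteq S^{(1)}\subseteq\cdots$, ending at $S^{(n)}$ if $n$ is finite, such that for each term $S^{(k)}$ with $k\geq2$:
\begin{itemize}
\item $S^{(k)}$ is obtained from $S^{(k-1)}$ by attaching a set $R_k$ of $k$--cells,
\item every component of $S^{(k)}$ is $(k-1)$--connected.
\end{itemize}
It has \textit{finite type} if $X$ and all the $R_k$ are finite. For $2\leq n\leq\infty$, we say that $M$ is of \textit{type $\F_n$} if some presentation of $M$ has a cellular resolution of finite type and length $n-1$.
\end{defn}

As for groups, $\F_2$ means finitely presented. The case $k=1$ of part (a) of the next theorem corresponds to \eqref{GMseq}.

\begin{thm}\label{main}
Let $S^{(0)}\subseteq\dots\subseteq S^{(n)}$ be a cellular resolution of finite length of a presentation $\cP$ of an inverse monoid $M$. Put $\cI_0=\cK$, and $\cI_k=\pi_k(S^{(k)})$ for $1\leq k\leq n$.
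\begin{enumerate}[(a)]
\item For $1\leq k\leq n$ there is a short exact sequence of $M$--modules
\[
0\to\cI_k\to C(R_k)\xrightarrow{\partial}\cI_{k-1}\to0 ,
\]
where $\partial$ is given by \eqref{boundary} if $k=1$, and by $\partial\gen z=[z]$ if $k\geq2$. In particular $\pi_1(S^{(1)})\cong\cI$.
\item Attaching a set $Z$ of $(n+1)$--cells to $S^{(n)}$ gives a cellular resolution of length $n+1$ if and only if the classes $[z]$, for $z\in Z$, generate the module $\cI_n$.
\item For each $m\in M$, every element of $(\cI_n)_m$ is the class of an $(n+1)$--cell $z$ with $\bar z=m$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The homology of $\cK(S^{(0)})$ is $\cK$, concentrated in dimension $0$. By Lemma \ref{attach} and induction, $H_i\cK(S^{(k)})=0$ for $i>k$. For $k\geq1$, Proposition \ref{hurewicz} shows that $H_i\cK(S^{(k)})=0$ for $i<k$, and that $h$ identifies $\cI_k$ with $H_k\cK(S^{(k)})$. The exact sequence of Lemma \ref{attach} for $S^{(k-1)}\subseteq S^{(k)}$ is therefore the stated one. When $k=1$, the lemma gives $\partial\gen\rho=d(t^{-1}r)-d(t^{-1}l)=dr-dl$, as in \eqref{boundary}.

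(b) Let $S'$ be the result of attaching $Z$. By Lemma \ref{attach}, $H_i\cK(S')=0$ for $i<n$, and $H_n\cK(S')$ is the quotient of $\cI_n$ by the submodule generated by the $[z]$. Applying Proposition \ref{hurewicz} in dimensions $1,\dots,n$ in turn, we find that $\pi_i(S')=0$ for $1\leq i<n$ and that $\pi_n(S')$ is this quotient.

(c) This is (S2), with $D_z$ an iterated barycentric subdivision of $\Delta^{n+1}$.
\end{proof}

\begin{cor}\label{realise}
Every free resolution of the form
\[
\cdots\to C(Z_3)\to C(Z_2)\to C(R)\xrightarrow{\partial}\cK\to0
\]
is obtained by splicing the sequences of Theorem \ref{main}(a) for some cellular resolution of $\cP$ with $R_k=Z_k$ for all $k\geq2$.
\end{cor}

\begin{proof}
Suppose that $S^{(k)}$ has been constructed. By Theorem \ref{main}(a), the images of the generators of $C(Z_{k+1})$ generate $\cI_k$. Realise them by cells using part (c), and apply part (b).
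\end{proof}

\begin{thm}\label{wall}
Let $\cP$ be any finite presentation of an inverse monoid $M$, and let $2\leq n\leq\infty$. Then $\cP$ has a cellular resolution of finite type and length $n-1$ if and only if $M$ is of type $\FP_n$. Hence an inverse monoid is of type $\F_n$ if and only if it is finitely presented and of type $\FP_n$.
\end{thm}

\begin{proof}
By Theorem \ref{main}(a) and \eqref{chains}, a cellular resolution of length $k$ gives an exact sequence
\[
0\to\cI_k\to C(R_k)\to\dots\to C(R_1)\to C(X)\to C_0\to\uZ\to0 ,
\]
with $C(R_k)$ in degree $k+1$. A resolution of infinite length similarly gives a free resolution of $\uZ$. So the condition $\FP_n$ is necessary.

Conversely, suppose that $M$ is of type $\FP_n$, and that we have a cellular resolution of $\cP$ of finite type and length $k<n-1$. By Schanuel's lemma $\cI_k$ is finitely generated. By parts (b) and (c) of Theorem \ref{main}, finitely many cells extend the resolution to length $k+1$. The result follows by induction, starting from $S^{(1)}$.
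\end{proof}

\section{The inverse Squier complex of a presentation}\label{squier}

We now describe the fundamental groupoid of $S^{(1)}$ in terms of rewriting. Consider the graph with vertex set $F=\fim(X)$ and an edge
\[
(p,\rho^{\varepsilon},q):\ pl^{\varepsilon}q\longrightarrow pr^{\varepsilon}q
\]
for all $p,q\in F$, $\rho=(l,r)\in R$ and $\varepsilon=\pm1$. We define \textit{translation} and \textit{inversion} of edges by
\[
u\rhd(p,\rho^\varepsilon,q)\lhd v=(up,\rho^\varepsilon,qv),\qquad(p,\rho^\varepsilon,q)^{-1}=(q^{-1},\rho^{-\varepsilon},p^{-1}),
\]
and extend them edge by edge to paths. Paths may traverse edges in either direction and may have length zero. Note that if $\alpha$ runs from $a$ to $a'$, then $\alpha^{-1}$ runs from $a^{-1}$ to $a'^{-1}$: it is not the reverse of $\alpha$. For paths $\alpha:a\to a'$ and $\beta:b\to b'$ we put, as in \cite{GM},
\[
\alpha*\beta=(\alpha\lhd b)\circ(a'\rhd\beta),\qquad\alpha\circledast\beta=(a\rhd\beta)\circ(\alpha\lhd b') .
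\]
The operation $*$ is associative.

\begin{defn}
The \textit{inverse Squier complex} $\ISq(\cP)$ is obtained from this graph by attaching $2$--cells that impose the following homotopies, and all their translates, for all paths $\alpha$ and $\beta$:
\begin{enumerate}
\item[(H1)] $\alpha*\beta\simeq\alpha\circledast\beta$,
\item[(H2)] $\alpha*\alpha^{-1}*\alpha\simeq\alpha$,
\item[(H3)] $\alpha*\alpha^{-1}*\beta*\beta^{-1}\simeq\beta*\beta^{-1}*\alpha*\alpha^{-1}$.
\end{enumerate}
\end{defn}

Here (H1) is Squier's relation. The other two say that rewriting is compatible with the identities that define the Wagner congruence. The components of $\ISq(\cP)$ have the vertex sets $F[m]$, for $m\in M$.

By an \textit{inverse monoidal groupoid} we mean a groupoid whose vertices and arrows form inverse monoids, in such a way that the domain, range, identity and composition maps are homomorphisms. Its nerve is a simplicial inverse monoid.

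\begin{prop}\label{free_gpd}
The fundamental groupoid $\Pi$ of $\ISq(\cP)$, with vertex set $F$, is an inverse monoidal groupoid under $*$. It is isomorphic to the fundamental groupoid of $S^{(1)}$, by a map that fixes the vertices and takes $(p,\rho^\varepsilon,q)$ to the $1$--simplex $p\rho^\varepsilon q$.
\end{prop}

\begin{proof}
Translation preserves homotopy, so $*$ is well-defined on $\Pi$. By (H1) it is a functor $\Pi\times\Pi\to\Pi$. We have $(\alpha*\beta)^{-1}=\beta^{-1}\circledast\alpha^{-1}$, so inversion preserves (H1), and modulo (H1) it reverses products. It therefore preserves (H2) and (H3) as well, and induces an involution of the monoid $(\Pi,*)$. By (H2) and (H3) this monoid is inverse.

Let $G$ be an inverse monoidal groupoid. Suppose that we are given a homomorphism $\phi$ from $F$ to the vertices of $G$, and an arrow $g_\rho:\phi(l)\to\phi(r)$ for each $\rho=(l,r)\in R$. Send $(p,\rho^\varepsilon,q)$ to the product $1_{\phi(p)}\,g_\rho^\varepsilon\,1_{\phi(q)}$, formed in the inverse monoid of arrows of $G$, and extend this map to paths. It commutes with inversion. Since composition in $G$ is a homomorphism, it takes both $\alpha*\beta$ and $\alpha\circledast\beta$ to the product of the images of $\alpha$ and $\beta$. So it respects (H1)--(H3). It induces the unique morphism $\Pi\to G$ that extends $\phi$ and takes each $(1,\rho,1)$ to $g_\rho$.

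By (S4) the fundamental groupoid of $S^{(1)}$ is inverse monoidal, and its morphisms to $G$ correspond to homomorphisms from $S^{(1)}$ to the nerve of $G$. By the construction of $S^{(1)}$, these correspond to the same data $(\phi,(g_\rho))$. The two groupoids thus have the same universal property.
\end{proof}

Let $\gamma$ be a path lying over $m$, and put $e=m^{-1}m$. Its \textit{count} $c(\gamma)\in C(R)_e$ is the sum of the counts of its edges, signed according to the direction of traversal, where
\[
c(p,\rho,q)=(\rho,\bar qe),\qquad c(p,\rho^{-1},q)=-(\rho,\bar\rho^{-1}\bar qe).
\]
Equivalently, $c(p,\rho^\varepsilon,q)$ is the component in $C(R)$ of the element $d(p\rho^\varepsilon q)$ of $\Omega(S^{(1)}_1)=C(X)\oplus C(R)$. From the definition,
\begin{equation}\label{count}
c(p\rhd\gamma\lhd q)=c(\gamma)\lhd\bar qe',\qquad\text{where }e'=(\bar pm\bar q)^{-1}\bar pm\bar q .
\end{equation}
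In particular $c(\gamma\lhd q)=c(\gamma)\lhd\bar q$, and $c(p\rhd\gamma)=c(\gamma)$ whenever $\bar pm\in L_e$.

\begin{thm}\label{pi1}
For every inverse monoid presentation $\cP$ and every $w\in\fim(X)$, the sequence
\[
0\to\pi_1(\ISq(\cP),w)\xrightarrow{c}C(R)_{\bar w}\xrightarrow{\partial}\cK_{\bar w}\to0
\]
is exact. Thus two paths in $\ISq(\cP)$ with the same end-points are homotopic if and only if they have the same count.
\end{thm}

\begin{proof}
By Proposition \ref{free_gpd}, $\pi_1(\ISq(\cP),w)=\pi_1(S^{(1)}[\bar w])$. Left translation by $w^{-1}$ preserves counts, and is an isomorphism on this group by Proposition \ref{modules}(a). So we may assume that $\bar w$ is an idempotent.

The injection $\cI_1\to C(R)$ of Theorem \ref{main}(a) is $h$, followed by the map to $H_1(\Omega(S^{(1)})/\Omega(S^{(0)}))=C(R)$. By (S3), $h$ takes a closed path to the signed sum of the elements $d(p\rho^\varepsilon q)$ over its edges. The injection is therefore $c$.
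\end{proof}

Comparing with \eqref{GMseq}, we see that the group $\pi_e^{\bowtie}$ of \cite{GM} is isomorphic to the full fundamental group of $\ISq(\cP)$ at every vertex lying over $L_e$.

\subsection{Finite derivation type}
A set $B$ of closed paths is a \textit{homotopy base} if attaching $2$--cells along all the translates $p\rhd\beta\lhd q$, for $\beta\in B$, makes every component simply connected. We use this term for $\ISq(\cP)$, for $\Sq(\cP)$, and for the Squier complex of a monoid presentation.

\begin{defn}
A finite inverse monoid presentation $\cP$ has \textit{finite derivation type} if $\ISq(\cP)$ has a finite homotopy base.
\end{defn}

\begin{thm}\label{CO_inv}
A set $B$ of closed paths in $\ISq(\cP)$ is a homotopy base if and only if $c(B)$ generates the module $\cI$. For a finitely presented inverse monoid $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item some finite presentation of $M$ has finite derivation type,
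\item every finite presentation of $M$ has finite derivation type,
\item $M$ is of type $\FP_3$,
\item $M$ is of type $\F_3$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N$ be the submodule generated by $c(B)$, and let $m\in M$. By Theorem \ref{pi1}, the first assertion will follow if the counts of those translates of $B$ that lie over $m$ span $N_m$. They lie in $N_m$ by \eqref{count}. Conversely, $N_m$ is spanned by the elements $c(\beta)\lhd\bar q=c(\beta\lhd q)$ for which $\beta\lhd q$ lies over some $m'$ in the $\cL$--class of $m$. Choose $p$ with $\bar pm'=m$. Then $p\rhd\beta\lhd q$ lies over $m$ and has the same count as $\beta\lhd q$.

Every element of $\cI$ is the count of a closed path. So a finite presentation has finite derivation type if and only if $\cI$ is finitely generated. As in the proof of Theorem \ref{wall}, this holds if and only if $M$ is of type $\FP_3$. That theorem also gives the equivalence of (c) and (d).
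\end{proof}

\subsection{Comparison with other Squier complexes}
A monoid presentation of an inverse monoid $M$ is also an inverse monoid presentation of $M$, since homomorphisms between inverse monoids preserve inverses. Squier's complex for the monoid presentation has vertex set $X^*$, edges $(p,\rho,q)$, and $2$--cells of type (H1) only. It maps to $\ISq(\cP)$ compatibly with translation, so its paths have counts.

\begin{prop}\label{classical}
If $\cP$ is a monoid presentation of an inverse monoid $M$, then any homotopy base $B$ for Squier's complex maps to a homotopy base for $\ISq(\cP)$. Hence an inverse monoid that has finite derivation type as a monoid is of type $\FP_3$.
\end{prop}

\begin{proof}
Let $N\subseteq\cI$ be generated by $c(B)$. If $u,v\in X^*$ are equal in $M$, then all paths from $u$ to $v$ in Squier's complex have the same count modulo $N$. Call it $c(u,v)$. Fix $e\in E$, choose a word $w_s\in X^*$ representing each $s\in L_e$, and define an additive map
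\[
\eta:C(X)_e\to(C(R)/N)_e,\qquad\eta(x,s)=c(w_{\bar xs},xw_s).
\]
Left translation within $L_e$ preserves counts. So induction on the length of $u\in X^*$ gives $\eta(du\lhd s)=c(w_{\bar us},uw_s)$ whenever $s,\bar us\in L_e$. Hence, for $\rho=(l,r)$,
\[
\eta\partial(\rho,s)=c(w_{\bar\rho s},rw_s)-c(w_{\bar\rho s},lw_s)=c(lw_s,rw_s)=(\rho,s)+N_e .
\]
Therefore $\cI_e\subseteq N_e$, and Theorem \ref{CO_inv} applies.
\end{proof}

For groups, the converse of the last assertion is the theorem of Cremanns and Otto. For inverse monoids it is false.

\begin{ex}\label{strict}
We construct an inverse monoid of type $\FP_\infty$ that is finitely presented as a monoid, but does not have finite derivation type as a monoid.

Let $G$ be the direct product of two free groups of rank $2$, and let $\chi:G\to\Z$ send all four generators to $1$. The Stallings--Bieri group $H=\ker\chi$ is finitely generated but not of type $\FP_2$ (see \cite{BB}). Let $E=\{1\}\cup\{e_i:i\in\Z\}$, with $e_ie_j=e_{\min(i,j)}$, and let $M=E\rtimes G$, with $ge_ig^{-1}=e_{i+\chi(g)}$.

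Choose $t\in G$ with $\chi(t)=1$. To a finite monoid presentation of $G$ add a generator $e_0$ and the relations
\[
e_0^2=e_0,\qquad e_0(te_0t^{-1})=e_0=(te_0t^{-1})e_0,\qquad ye_0=e_0y,
\]
where $y$ runs over a finite generating set of $H$. These imply that $ge_0g^{-1}$ depends only on $\chi(g)$ and that these conjugates multiply as in $E$. So they present $M$.

Each $\cL$--class of $M$ maps bijectively to $G$. Regarding $G$--modules as constant $M$--modules is therefore an exact functor that takes $\Z G$ to $C_0$ and $\Z$ to $\uZ$. Since $G$ is of type $\FP_\infty$, so is $M$.

Suppose that $M$ has finite derivation type as a monoid, and let $\Lambda$ be the monoid ring $\Z M$. By \cite{WP,KO}, $\Lambda$ has a free bimodule resolution that is finitely generated up to degree $3$. Tensoring with this resolution shows that any left $\Lambda$--module which is free abelian of finite rank is of type $\FP_3$.

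The left module $A=\Lambda\otimes_{\Z G}\Z=\Z E$ is of type $\FP_\infty$, since $\Lambda$ is free over $\Z G$. The elements $\delta_i=e_i-e_{i-1}$ are idempotents, and $e_j\delta_i$ is $\delta_i$ if $j\geq i$ and is $0$ otherwise. They span a submodule $J$ of $A$, and $A/J$ is free abelian of rank $2$. Hence $J$ is of type $\FP_2$.

Now $\Lambda\delta_0$ is a finitely generated projective left $\Lambda$--module, with $\Z$--basis $\{g\delta_0:g\in G\}$. It is thus a free right $\Z H$--module, and $\Lambda\delta_0\otimes_{\Z H}\Z\cong J$. Take an exact sequence $0\to Q\to(\Z H)^k\to\Z H\to\Z\to0$ with $k$ finite. It gives an exact sequence
\[
0\to\Lambda\delta_0\otimes_{\Z H}Q\to(\Lambda\delta_0)^k\to\Lambda\delta_0\to J\to0 .
\]
By Schanuel's lemma $\Lambda\delta_0\otimes_{\Z H}Q$ is finitely generated. So it equals $\Lambda\delta_0\otimes_{\Z H}Q'$ for some finitely generated submodule $Q'$ of $Q$. By faithful flatness $Q=Q'$. Then $H$ is of type $\FP_2$, a contradiction.
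\end{ex}

\begin{ex}\label{not_invariant}
The complex $\Sq(\cP)$ of \cite{GM} has vertex set $\cT$, edges $(p,\rho,q)$ with $p,q\in\cT$, and $2$--cells of type (H1) only. Let $M=\fim(\{x\})$. For the presentation with no relations, this complex has no edges. We show that for the presentation $\cP=[x,y:y=1]$ of the same monoid it has no finite homotopy base.

For a path $\gamma$, let $b(\gamma)\in\Z[M\times M]$ be the signed sum of the pairs $(\bar p,\bar q)$ over its edges $(p,\rho,q)$. This is a homotopy invariant. For a submonoid $E'$ of $E$, let $\sim_{E'}$ be the equivalence relation on $M\times M$ generated by $(ug,v)\sim(u,gv)$, for $g\in E'$. It is compatible with translation.

Suppose that the edge $(p,\rho,q)$ lies over $m$, and put $s=\bar p^{-1}\bar p\bar q$. The map $d$ factors through $\cT$, and we have
\[
d(pyq)-d(pq)=(y,s),\qquad(\bar p,\bar q)\sim_E(\bar p\bar q\bar q^{-1},\bar p^{-1}\bar p\bar q)=(ms^{-1},s).
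\]
By the first formula, the elements $s$ cancel around any closed path $\gamma$. By the second, $b(\gamma)$ then vanishes modulo $\sim_E$, and hence modulo $\sim_{E'}$ for some finite $E'$. If there were a finite homotopy base, one finite $E'$ would serve for all closed paths.

Take $f\in E\setminus E'$, and identify it with the idempotent of $\cT$ lying over it. Since $\cT\to M$ is idempotent separating, $fy=yf$ in $\cT$. So the edges $(f,\rho,1)$ and $(1,\rho,f)$ have the same end-points, and it follows that $(f,1)\sim_{E'}(1,f)$.

Let $f'$ be the least element of $E'$ above $f$. Suppose that $ugv=f$, with $g\in E'$. If $gv\geq f'$, then $v\geq f'$. Conversely, if $v\geq f'$ then $f=ugvf=ugf$, so $g\geq f$, and therefore $g\geq f'$ and $gv\geq f'$. Thus every pair equivalent to $(f,1)$ has its second entry above $f'$. This gives $f=f'\in E'$, a contradiction.
\end{ex}

\section{The identity theorem for one-relation inverse monoids}\label{onerel}

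Let $\cP=[X:l=r]$, where $l$ and $r$ are arbitrary. If $l^{-1}r$ freely reduces to the empty word, then $\partial=0$. In that case $\cK=0$ by Theorem \ref{main}, and $\cI=C(R)$ is free of rank one.

We now suppose that the free reduction of $l^{-1}r$ is not empty. Write it as a reduced word $u^{-1}w^nu$, where $n\geq1$ and $w$ is cyclically reduced and not a proper power. Put
\[
a=\bar w,\qquad f=\bar l^{-1}\bar r\in E,\qquad g=\bar uf\bar u^{-1}\in E .
\]
We have $f\leq\bar u^{-1}a^n\bar u$, and so $f\leq\bar u^{-1}\bar u$ and $g\leq a^n$. Left multiplication by $\bar u$ is a bijection $fM\to gM$ that preserves $\cL$--classes and commutes with right multiplication. We use it to identify $C(R)_e$ with the free abelian group on $gM\cap L_e$.

The right ideal $V=\{s\in M:a^ns=s\}$ contains $gM$. Left multiplication by $a$ permutes $V$ and preserves $\cL$--classes. The maximum group image of $M$ is the one-relator group $\langle X:w^n\rangle$, in which $w$ has order $n$ \cite[Theorem IV.5.2]{LS}. So every orbit of this permutation has exactly $n$ elements.

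For $s\in V$, let $\zeta(s)$ be the $1$--chain of the closed path at $s$ labelled by $w^n$. It depends only on the orbit of $s$. With our identification, $\partial s=\zeta(s)$ for $s\in gM$.

\begin{lemma}\label{independent}
If $s_1,\dots,s_k\in V\cap L_e$ lie in distinct orbits, then $\zeta(s_1),\dots,\zeta(s_k)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $Y$ be the Cayley complex of the group $G=\langle X:w\rangle$. It has one $2$--cell $D_v$ for each $v\in G$, attached along the path at $v$ labelled by $w$. Helfer and Wise \cite[Definition 2.1 and Proposition 2.4]{HW} show that there is a strict partial order $\prec$ on the edges of $Y$, and an edge $\kappa(D)$ for each $2$--cell $D$, such that:
\begin{itemize}
\item the boundary path of $D$ traverses $\kappa(D)$ exactly once,
\item if $\kappa(D)$ lies on the boundary of $D'\ne D$, then $\kappa(D)\prec\kappa(D')$.
\end{itemize}

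Sending $s$ to the image of $s^{-1}$ in $G$ defines a label-preserving map $\Gamma_e\to Y$. It takes the whole orbit of $s_j$ to a single vertex $v_j$. Renumber so that $\kappa=\kappa(D_{v_1})$ is maximal among the edges $\kappa(D_{v_j})$. Then $\kappa$ lies on $D_{v_j}$ only if $v_j=v_1$. Suppose that $\kappa$ is the $i$th edge of the boundary path of $D_{v_1}$, and let $\lambda$ be the $i$th edge of the path in $\Gamma_e$ that starts at $s_1$ and is labelled by $w$.

The chain $\zeta(s_j)$ is the sum of the $n$ paths labelled by $w$ that start in the orbit of $s_j$. If one of these traverses $\lambda$, then its image traverses $\kappa$. So $v_j=v_1$, and the traversal occurs at position $i$. A path in $\Gamma_e$ is determined by its label and the edge at any one position, so this path starts at $s_1$. Hence $\lambda$ has coefficient $\pm1$ in $\zeta(s_1)$, and coefficient $0$ in every other $\zeta(s_j)$. Applying this to the support of a supposed linear relation proves the lemma.
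\end{proof}

For $0\leq i<n$ we put $g_i=g\,a^{-i}ga^i\in E$.

\begin{thm}\label{identity}
Let $\cP=[X:l=r]$ be as above.
\begin{enumerate}[(a)]
\item The group $\cK_e$ is free abelian on the orbits that meet $gM\cap L_e$, and $\partial$ takes each element of $gM$ to its orbit.
\item The module $\cI$ is generated by the $\lfloor n/2\rfloor$ elements $g_i-a^ig_i$, for $1\leq i\leq n/2$. It is zero if and only if $n=1$.
\item The map $\partial$ extends to a free resolution $\cdots\to B_1\to B_0=C(R)\to\cK\to0$ in which $B_k$ has rank $n^k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma \ref{independent}, since $\partial$ is surjective.

(b) For $s\in gM$ we have $a^{-i}a^is=s$. So $ga^is=a^is$ if and only if $a^{-i}ga^is=s$, and therefore
\begin{equation}\label{both}
s\in gM\ \text{ and }\ a^is\in gM\iff s\in g_iM .
\end{equation}
By (a), $\cI$ is spanned by the differences $s-a^is$, with $s,a^is\in gM$ and $0<i<n$. Interchanging the two terms replaces $i$ by $n-i$, so we need only take $i\leq n/2$. By \eqref{both}, $s-a^is=(g_i-a^ig_i)\lhd s$. These generators are non-zero, because every orbit has $n$ elements.

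(c) Let $(B_k)_e$ be free abelian on the $(k+1)$--tuples of elements of $gM\cap L_e$ that lie in a common orbit. Let $M$ act by right multiplication, and take as boundary map the alternating sum of the deletions of an entry. At each $e$ this complex is a direct sum of standard resolutions of $\Z$, one for each orbit that meets $gM\cap L_e$. By (a) it resolves $\cK$.

By \eqref{both}, each tuple is uniquely of the form $(s,a^{i_1}s,\dots,a^{i_k}s)$, with $0\leq i_j<n$ and $s\in gg_{i_1}\cdots g_{i_k}M$, and all such tuples occur. So $B_k$ is free, with one generator for each sequence $(i_1,\dots,i_k)$.
\end{proof}

\begin{cor}
Every finitely generated one-relation inverse monoid is of type $\F_\infty$, and all its finite presentations have finite derivation type. If $l^{-1}r$ is neither trivial nor a proper power in the free group, then every component of $\ISq(\cP)$ is simply connected and every component of $S^{(1)}$ is contractible.
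\end{cor}

\begin{proof}
Either $\cK=0$ or Theorem \ref{identity}(c) applies. In both cases \eqref{chains} shows that $M$ is of type $\FP_\infty$, and we apply Theorems \ref{wall} and \ref{CO_inv}. If $n=1$ then $\cI=0$, and Theorem \ref{pi1} gives the assertion about $\ISq(\cP)$. By parts (a) and (b) of Theorem \ref{main}, we then obtain a cellular resolution of infinite length by taking $R_k$ empty for all $k\geq2$. So all the homotopy modules of $S^{(1)}$ vanish.
\end{proof}

For a one-relator group, a single identity generates all the others. For inverse monoids, the number $\lfloor n/2\rfloor$ is best possible.

\begin{ex}
Let $\cP=[x,y:y^{-1}y=x^ny^{-1}y]$, so that $a=\bar x$ and $g=\bar y^{-1}\bar y$. Let $1\leq i,k\leq n/2$. The relation holds when $x$ acts on $\Z/n\Z$ as the cyclic shift and $y$ acts as the identity map of the subset $\{0,i\}$. In this representation $g_k$ is the empty map precisely when $k\ne i$. Hence $g_i\in Mg_kM$ only if $k=i$.

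Take any set of non-zero generators of $\cI$. By Theorem \ref{identity}(b), for each generator $b\in\cI_e$ we can choose $k(b)$, with $1\leq k(b)\leq n/2$, such that $e\in Mg_{k(b)}M$. For each $i$ we have $\cI_{g_i}\ne0$, so there is a generator $b\in\cI_e$ with $g_i\in MeM$. Then $k(b)=i$. So there are at least $\lfloor n/2\rfloor$ generators. By Theorem \ref{CO_inv}, the smallest homotopy base for $\ISq(\cP)$ has exactly $\lfloor n/2\rfloor$ elements.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BB} M. Bestvina and N. Brady, Morse theory and finiteness properties of groups. Invent. Math. 129 (1997), 445--470.

\bibitem{CO} R. Cremanns and F. Otto, For groups the property of having finite derivation type is equivalent to the homological finiteness condition $\FP_3$. J. Symbolic Comput. 22 (1996), 155--177.

\bibitem{Gi} N.D. Gilbert, Derivations and relation modules for inverse semigroups. Algebra Discrete Math. 12 (2011), 1--19.

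\bibitem{GM} N.D. Gilbert and E.A. McDougall, The algebra of rewriting for presentations of inverse monoids. arXiv:1904.13135 (2019).

\bibitem{GJ} P.G. Goerss and J.F. Jardine, \textit{Simplicial Homotopy Theory}. Progress in Math. 174, Birkh\"auser (1999).

\bibitem{GS1} R.D. Gray and B. Steinberg, Free inverse monoids are not $\FP_2$. C. R. Math. Acad. Sci. Paris 359 (2021), 1047--1057.

\bibitem{GS2} R.D. Gray and B. Steinberg, A Lyndon's identity theorem for one-relator monoids. Selecta Math. 28 (2022), article 59.

\bibitem{HW} J. Helfer and D.T. Wise, Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups. Int. Math. Res. Not. (2016), 2813--2827; arXiv:1410.2579.

\bibitem{Kan} D.M. Kan, A combinatorial definition of homotopy groups. Ann. of Math. 67 (1958), 282--312.

\bibitem{KO} Y. Kobayashi and F. Otto, For finitely presented monoids the homological finiteness conditions FHT and bi-$\FP_3$ coincide. J. Algebra 264 (2003), 327--341.

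\bibitem{Lau} H. Lausch, Cohomology of inverse semigroups. J. Algebra 35 (1975), 273--303.

\bibitem{Lw} M.V. Lawson, \textit{Inverse Semigroups: The Theory of Partial Symmetries}. World Scientific (1998).

\bibitem{Lo} M. Loganathan, Cohomology of inverse semigroups. J. Algebra 70 (1981), 375--393.

\bibitem{Ly} R.C. Lyndon, Cohomology theory of groups with a single defining relation. Ann. of Math. 52 (1950), 650--665.

\bibitem{LS} R.C. Lyndon and P.E. Schupp, \textit{Combinatorial Group Theory}. Springer (1977).

\bibitem{NB} C.-F. Nyberg-Brodda, On homological finiteness properties and free inverse monoids. arXiv:2606.30434 (2026).

\bibitem{Pr} S.J. Pride, Low-dimensional homotopy theory for monoids II: groups. Glasgow Math. J. 41 (1999), 1--11.

\bibitem{Q1} D. Quillen, \textit{Homotopical Algebra}. Lecture Notes in Math. 43, Springer (1967).

\bibitem{Q2} D. Quillen, Higher algebraic $K$--theory I. In Lecture Notes in Math. 341, Springer (1973), 85--147.

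\bibitem{Sch} B.M. Schein, Free inverse semigroups are not finitely presentable. Acta Math. Acad. Sci. Hungar. 26 (1975), 41--52.

\bibitem{SOK} C.C. Squier, F. Otto and Y. Kobayashi, A finiteness condition for rewriting systems. Theoret. Comput. Sci. 131 (1994), 271--294.

\bibitem{St} B. Steinberg, A topological approach to inverse and regular semigroups. Pacific J. Math. 208 (2003), 367--396.

\bibitem{Ta} W. Taylor, Varieties obeying homotopy laws. Canad. J. Math. 29 (1977), 498--527.

\bibitem{Wa} C.T.C. Wall, Finiteness conditions for CW-complexes. Ann. of Math. 81 (1965), 56--69.

\bibitem{WP} X. Wang and S.J. Pride, Second order Dehn functions of groups and monoids. Internat. J. Algebra Comput. 10 (2000), 425--456.

\end{thebibliography}

\end{document}
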